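# Nonlocal sets of orthogonal multipartite product states with the fewest members

Claude

*Autonomous unpublished manuscript*

**Abstract.** An orthogonal set is locally stable if no party has a nontrivial orthogonality-preserving measurement. Such a set cannot be distinguished by local operations and classical communication. We determine the smallest size of a locally stable set of product states in all but finitely many systems $\mathbb C^{d_1}\otimes\cdots\otimes\mathbb C^{d_n}$ with $n\ge3$ and $2\le d_1\le\cdots\le d_n$. It is the least integer $N\ge d_n+2$ with $\binom N2\ge\sum_i\lfloor d_i^2/2\rfloor$. In particular, the formula holds for every tripartite system with $d_3$ large enough, and for $(\mathbb C^d)^{\otimes n}$ with any $d\ge2$ and $n\ge70$. Exceptions do occur: the formula fails in $\mathbb C^2\otimes\mathbb C^3\otimes\mathbb C^3$.

## 1 Introduction

Orthogonal product states need not be distinguishable by local operations and classical communication (LOCC). This nonlocality without entanglement was discovered by Bennett *et al.* [1]. The usual way to prove it, due to Walgate and Hardy [2], is to show that every orthogonality-preserving local measurement is trivial. Li and Wang [3] called such sets *locally stable*. Mere indistinguishability survives embedding into a larger space, so local stability is the property for which the number of members is meaningful.

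Much work has gone into lowering this number. Wang *et al.* [4] used $2(d_1+d_3)-3$ product states in tripartite systems. In $(\mathbb C^d)^{\otimes n}$, Halder [5] used $2n(d-1)$ states, and Jiang and Xu [6] used $n(2d-3)+1$. Zuo *et al.* [7] obtained $2(d_2+d_3-1)-d_1$ states for three parties, and $\lceil n/3\rceil(3d-2)$ for $n>6$ parties of dimension $d$. For $d_1\ge3$, Zhen *et al.* [8] reached $\sum_{i=2}^{n-1}d_i+2d_n-n+1$, which is $n(d-1)+1$ for equal dimensions. Cao *et al.* [9] studied the minimum when entangled members are allowed.

The closest work is that of Wang, Chen and Li [10]. They introduced the minimum size $P(d_1,\dots,d_n)$ of a locally stable set of product states and proved $P(P-1)\ge\sum_i(d_i^2-1)$. They found $P(2,2,2)=4$ and $P(3,3,3)=6$, with upper bounds $3\lceil\sqrt n\rceil$ for an odd number $n>36$ of qubits and $5n/3+2$ for $n$ qutrits. They left the exact value as an open problem. We know Ref. [11] only by its title and have not been able to compare our results with it.

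In this paper we solve that problem for $n\ge3$, up to finitely many systems. Throughout, $2\le d_1\le\dots\le d_n$ and

$$
f(d)=\Big\lfloor \frac{d^2}2\Big\rfloor,\qquad F=\sum_{i=1}^n f(d_i),\qquad N=\max\Big\{d_n+2,\ \Big\lceil\frac{1+\sqrt{1+8F}}2\Big\rceil\Big\}.
\tag{1}
$$

We prove that $P(d_1,\dots,d_n)=N$ whenever $N$ exceeds an absolute constant, with no restriction on the relative sizes of the $d_i$. Following the approach of Alon and Lovász to unextendible product bases [12], we divide the edges of the complete graph $K_N$ among the parties. Since $F$ may equal $\binom N2$, the division cannot waste a single edge.

## 2 Constructions in Tripartite Quantum Systems

We begin with four lemmas, stated for any number of parties so that they can be reused in Section 3.

Consider orthogonal product states $|\phi_a\rangle=\bigotimes_i|v_a^i\rangle$. A pair $\{a,b\}$ *belongs* to party $i$ if the two states are orthogonal on subsystem $i$ and on no other. A POVM element $E$ of party $i$ preserves orthogonality exactly when

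$$
\langle v_a^i|E|v_b^i\rangle=\langle v_b^i|E|v_a^i\rangle=0\quad\text{for all pairs }\{a,b\}\text{ belonging to }i.
\tag{2}
$$

The matrices solving (2) form a space that contains $I$ and is closed under adjoints. If it contains a nonscalar matrix, it contains a nonscalar Hermitian $E$, and $\{I/2\pm\varepsilon E\}$ is a nontrivial measurement for small $\varepsilon$. So the set is locally stable if and only if (2) has only scalar solutions for every $i$.

**Lemma 1.** $P(d_1,\dots,d_n)\ge N$.

*Proof.* Take a locally stable set of $s$ product states. As in [10], (2) must contain at least $d_i^2-1$ equations. So at least $f(d_i)$ pairs belong to party $i$, and $\binom s2\ge F$.

Suppose $s\le d_n+1$, and let $\{a,b\}$ belong to party 1. Some unit vector $|w\rangle$ is orthogonal to the $s-2<d_n$ vectors $|v_c^n\rangle$ with $c\ne a,b$. Then $|w\rangle\langle w|$ solves (2) for party $n$, a contradiction. ∎

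For the constructions it helps to treat bras and kets as independent. A *pattern* $\Gamma$ on a finite vertex set $V$ is a set of *arcs* $(a,b)$ with $a\ne b$. A graph is regarded as the pattern containing both arcs of each edge. Write $\Gamma(a)=\{b:(a,b)\in\Gamma\}$.

A *representation* of $\Gamma$ in $\mathbb C^d$ consists of row vectors $x_a$ and column vectors $y_a$ such that $x_ay_b=0$ on every arc, and each family $(y_b)_{b\in\Gamma(a)}$ is linearly independent. It is

- *rigid* if only scalar matrices $E$ satisfy $x_aEy_b=0$ on every arc;
- *faithful* if $x_ay_b\ne0$ whenever $(a,b)\notin\Gamma$;
- *in general position* if any $d$ or fewer of the $x_a$ are independent, and likewise for the $y_a$.

We call $\Gamma$ **$d$-good** if it has a rigid representation in $\mathbb C^d$ and contains no nonempty rectangle $X\times Y$ with $|X|+|Y|>d$. The empty pattern is $1$-good, and adding isolated vertices preserves goodness.

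We use the theorem of Lovász, Saks and Schrijver [13] in the following form. If a graph contains no $K_{p,q}$ with $p,q\ge1$ and $p+q=d+1$, its vertices can be assigned vectors in general position in $\mathbb R^d$ so that adjacent vertices receive orthogonal vectors.

**Lemma 2.** A $d$-good pattern has a rigid, faithful representation in general position. For a graph, one can also arrange $x_a=y_a^\dagger$. Hence $P(d_1,\dots,d_n)=N$ if the edges of $K_N$ can be partitioned into graphs $G_1,\dots,G_n$ with each $G_i$ being $d_i$-good.

*Proof.* The representations form a vector bundle over a Zariski open set of tuples $(y_a)$. They therefore form an irreducible variety, of dimension $2d|V|-|\Gamma|$. Rigidity, general position and each inequality $x_ay_b\ne0$ are open conditions, so it suffices to satisfy them one at a time.

Rigidity is assumed. General position follows from [13], applied to the bipartite graph on two copies of $V$ whose edges are the arcs. In general position, if $(a,b)\notin\Gamma$, then $y_b$ is outside the span of the at most $d-1$ vectors indexed by $\Gamma(a)$. So $x_a$ can be changed to make $x_ay_b\neq0$.

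Now let $\Gamma$ be a graph. The case $d=1$ is trivial, so let $d\ge2$ and order the vertices. Recursively define $y_a$ as the cross product (the vector of signed maximal minors) of the $x_b$ for earlier neighbours $b$, padded to $d-1$ vectors by free row vectors. Define $x_a$ in the same way from the $y_b$ and free column vectors. Let $p$ and $q$ collect the entries of the free rows and the free columns.

All required orthogonality relations hold identically in $(p,q)$. Suitable values reproduce the representation found above, up to rescaling its vectors. So the three properties hold outside the zero set of a nonzero polynomial in $(p,q)$. Such a polynomial cannot vanish on the whole set $p=\bar q$, and on that set $x_a=y_a^\dagger$.

Finally, take these vectors for each $G_i$ and form their tensor products vertex by vertex. The resulting $N$ states are orthogonal, and by faithfulness every edge of $G_i$ belongs to party $i$. Rigidity gives local stability, and Lemma 1 gives minimality. ∎

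The next lemma raises the dimension from $j$ to $j+1$. It can do so with only $2j+1$ new arcs, which is exactly the increase in the number of matrix entries.

**Lemma 3.** Let $\Gamma$ be $j$-good, let $S$ be a set of isolated vertices, and let $T$ be a set of $j$ vertices outside $S$. Let $a,b\notin S\cup T$ be distinct, and let $A$ consist of one or both of the arcs $(a,b),(b,a)$, with $A\cap\Gamma=\emptyset$. Add $A$ to $\Gamma$, and join each vertex of $T$ by an edge to exactly one vertex of $S$. The new pattern is $(j+1)$-good.

*Proof.* Take the representation of Lemma 2 and append a coordinate. For $(p,q)\in A$, append $1$ to $x_p$ and $-x_py_q\ne0$ to $y_q$. Append $0$ to all other vectors, and then replace $x_s,y_s$ for $s\in S$ by the last unit vector. All arcs are now orthogonal, and the independence condition follows from general position.

Suppose $E$ satisfies the equations of all arcs. The old vectors indexed by $T$ are bases, so the edges between $S$ and $T$ force $E=E_0\oplus e$, with $e\in\mathbb C$. On every old arc the product of the appended coordinates is zero, so $E_0=\lambda I$. An arc $(p,q)\in A$ then gives $(\lambda-e)x_py_q=0$, where $x_py_q\neq0$ is the old product. Thus $E$ is scalar.

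Suppose the new pattern contains a rectangle $X\times Y$ with $|X|+|Y|\ge j+2$. If some $s\in S$ lies in $X$, then $Y\subseteq T$, $X\cap S=\{s\}$ and $|X|\ge2$. So $(X\setminus\{s\})\times Y$ is a forbidden rectangle of $\Gamma$. The case $s\in Y$ is symmetric. Otherwise the rectangle contains at most one new arc, because $X\cap Y=\emptyset$. Deleting the endpoint of that arc on the larger side again leaves a forbidden rectangle of $\Gamma$. ∎

For sparse patterns, having enough arcs is already sufficient.

**Lemma 4.** Let $d\ge2$. A pattern with at least $d^2-1$ arcs, whose in-degrees and out-degrees are at most $\Delta$, is $d$-good if $d\ge6\Delta-4$.

The proof is in Appendix A. For three parties we obtain the following.

**Theorem 1.**

(a) $P(5,5,5)=9$, in agreement with (1).

(b) $P(2,3,3)>5$, although (1) gives $N=5$.

(c) If $d_3$ is large enough, then $P(d_1,d_2,d_3)=N$ for all $2\le d_1\le d_2\le d_3$.

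*Proof.* (a) The twelve lines of the affine plane $\mathbb Z_3^2$ partition $K_9$ into triangles and form four parallel classes. Give each party one whole class and one line of the fourth class. Each party then has three disjoint triangles $a_tb_tc_t$ $(t=1,2,3)$ and the triangle $a_1a_2a_3$. This graph is built from the empty pattern by four applications of Lemma 3:

| $j$ | $S$ | $T$ | $A$ |
|---|---|---|---|
| 1 | $b_2$ | $c_2$ | $(b_1,c_1)$ |
| 2 | $a_3$ | $b_3,c_3$ | $(c_1,b_1)$ |
| 3 | $a_2$ | $a_3,b_2,c_2$ | $(b_3,c_3)$ |
| 4 | $a_1$ | $a_2,a_3,b_1,c_1$ | $(c_3,b_3)$ |

It is therefore $5$-good, and Lemma 2 applies.

(b) Suppose five states suffice. Since $F=10$, every pair belongs to some party, and each qutrit party has exactly four edges. Fix a qutrit party. The eight operators $|v_a\rangle\langle v_b|$ given by its arcs must be independent, so its degrees are at most two.

At a vertex $s$ of degree two, the four operators span
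$$L_s=\{|v_s\rangle\langle w|+|w'\rangle\langle v_s|:\ w,w'\perp v_s\}.$$
If two such vertices $s,t$ were nonadjacent, independence would give $L_s\cap L_t=0$, and $v_s,v_t$ would be nonorthogonal. But both spaces contain the commutator of the projectors onto $v_s$ and $v_t$. This commutator is nonzero unless the vectors are parallel, in which case $L_s=L_t$.

So the vertices of degree two are pairwise adjacent. There are at least three of them, so the graph is a triangle with a disjoint edge. Its complement $K_{2,3}$ has no triangle for the other qutrit party, a contradiction.

(c) For three parties, $d_3+2\le N\le7d_3+3$. So this is contained in Theorems 3 and 4 below. ∎

The earlier tripartite sets [4, 7, 8] all have more than $2d_3$ members, whereas
$$N\le\sqrt{d_1^2+d_2^2+d_3^2}+2\le\sqrt3\,d_3+2.$$
For large equal dimensions, the $3d-2$ states of [7, 8] are thus reduced to about $\sqrt3\,d$. In $(\mathbb C^5)^{\otimes3}$, thirteen states are reduced to nine.

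## 3 Constructions in Multipartite Quantum Systems

Write $d=d_n$. We treat three cases: $N\ge7d+4$, $N=d+2$, and the range between them. Call a list of edges *$\mu$-spread* if any $\mu$ or fewer consecutive edges form a matching.

**Lemma 5.**

(i) In a $\mu$-spread list, a segment of $e$ consecutive edges is $d_i$-good if
$$f(d_i)\le e\le c_i,\qquad\text{where }c_i=\mu\lfloor(d_i+4)/6\rfloor\ge\mu d_i/7.$$

(ii) Edge-disjoint matchings, each with at least $3\mu$ edges, can be written one after another as a $\mu$-spread list, in any prescribed order of the matchings.

*Proof.* For (i), the segment has maximum degree at most $\lfloor(d_i+4)/6\rfloor$, so Lemma 4 applies. For (ii), the last $\mu$ edges already listed meet at most $2\mu$ edges of the next matching. Begin that matching with $\mu$ of its other edges. ∎

**Theorem 2.** If $N\ge7d+4$, then $P(d_1,\dots,d_n)=N$.

*Proof.* Alspach [14] proved that the edges of $K_N$ have a $\mu$-spread ordering with $\mu=\lfloor(N-1)/2\rfloor$. For this $\mu$,
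$$c_i\ge\frac{(N-2)d_i}{14}\ge\frac{N-2}{7d}f(d_i)\ge\frac N{N-2}f(d_i).$$
The minimality of $N$ gives $\binom{N-1}2<F$, and hence $F\le\binom N2\le\sum_ic_i$. Cut the list into $n$ segments, the $i$th having between $f(d_i)$ and $c_i$ edges, and apply Lemmas 5 and 2. ∎

**Theorem 3.** If $n\ge3$ and $N=d+2\ge10^4$, then $P(d_1,\dots,d_n)=N$.

*Proof.* Put $D=F-f(d)$. Then
$$D\le\binom N2-f(d)=N+\lfloor(d-1)/2\rfloor,$$
so $d_i\le\sqrt{3N}$ for $i<n$.

We first build the complement $H$ of $G_n$. Suppose $H$ is the complement of a $j$-good graph on $j+2$ vertices, and let $ab$ be an edge of $H$. There are two operations.

1. Replace $ab$ by a path $asb$ through a new vertex. The complement becomes $(j+1)$-good, by Lemma 3 with both arcs of $ab$.
2. Replace $ab$ by two paths $asb$ and $as'b$ through new vertices. The complement becomes $(j+2)$-good, by Lemma 3 applied first with $s$ and $(a,b)$, then with $s'$ and $(b,a)$.

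In each application, $T$ consists of all previously present vertices except $a,b$.

Start from a triangle, with $j=1$, and let $z_1z_2$ be one of its edges. Perform operation 2 exactly $q=\max\{0,D-N\}$ times, the $t$th time on $z_tz_{t+1}$, naming one of the new vertices $z_{t+2}$. Then perform operation 1 exactly $d-1-2q\ge0$ times. Now $G_n$ is $d$-good, and $H$ has $\max\{N,D\}$ edges and maximum degree at most four.

Suppose $D>N$. By Vizing's theorem, $H$ is a union of five matchings. Exchanges along alternating paths make their sizes differ by at most one. So $H$ has a $\mu$-spread ordering with $\mu=\lfloor N/15\rfloor$. Since $d_i\le\sqrt{3N}\le2\mu/7$, we have $f(d_i)\le c_i$. Give each party $i<n$ a segment of length $f(d_i)$.

Suppose $D\le N$, so that $H$ is a cycle. List its odd-numbered edges in order, and then its even-numbered edges. This list is $\mu$-spread for $\mu=\lfloor N/2\rfloor-1$, and again $f(d_i)\le c_i$. Unless $n=3$ and $d_2\le7$, we have $\sum_{i<n}c_i\ge3\mu\ge N$, so the list can be cut into good segments.

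If $n=3$ and $d_2\le7$, give the odd-numbered edges to party 1 and the even-numbered edges to party 2. For even $N$ both graphs are matchings, and they are good by Lemma 4. For odd $N$, one component of the first graph is a path $abc$. Delete $a$, represent the remaining matching by Lemma 2, and give $a$ the same vector as $c$. Orthogonality then holds exactly on the edges, so the last step of Lemma 2 still applies. ∎

The fact that the complement of a cycle has a rigid representation corresponds to a known result on extreme positive semidefinite matrices with prescribed zeros [15].

**Theorem 4.** There is an absolute constant $N_0$ such that $P(d_1,\dots,d_n)=N$ whenever $n\ge3$, $N\ge N_0$ and $d+3\le N\le7d+3$.

The proof is in Appendix B. Here several parties may need dense graphs. Party $n$ is built entirely by Lemma 3. Every other party of large dimension starts from a sparse pattern, given by Lemma 4, and is then extended by Lemma 3.

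Since $F\le\binom N2$, each value of $N$ arises from only finitely many systems. Theorems 2–4 therefore give our main result.

**Theorem 5.** For all but finitely many tuples $(d_1,\dots,d_n)$ with $n\ge3$ and $2\le d_1\le\dots\le d_n$,
$$
P(d_1,\dots,d_n)=\max\left\{d_n+2,\ \left\lceil\frac{1+\sqrt{1+8\sum_{i}\lfloor d_i^2/2\rfloor}}2\right\rceil\right\}.
$$

For equal dimensions, Theorem 2 gives an explicit range. If $n\ge70$ and $d\ge2$, then $N(N-1)\ge140f(d)>(7d+3)(7d+2)$, so $N\ge7d+4$. The minimum in $(\mathbb C^d)^{\otimes n}$ is then exactly
$$\left\lceil\tfrac12\left(1+\sqrt{1+8n\lfloor d^2/2\rfloor}\right)\right\rceil.$$
For one hundred qutrits, the bounds of [7], [8] and [10] are 238, 201 and 168 states. The true minimum is 29.

## 4 Conclusions and discussions

We have determined the minimum size of a locally stable set of product states in all but finitely many multipartite systems. In these systems the only constraints are the number of available pairs and the bound $d_n+2$. No smaller set of product states can be proved nonlocal there by showing that all orthogonality-preserving local measurements are trivial. By [3], our sets also remain indistinguishable under asymptotic LOCC.

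Two questions remain. The constant $N_0$ supplied by our proof is very large, and we have not computed it. Theorem 1(b) shows that exceptional systems exist, and it would be interesting to list them all. Also, our local vectors are generic values of polynomial maps, and closed forms would be useful in applications.

## Appendix

### A. Proof of Lemma 4

A rectangle in $\Gamma$ has $|X|+|Y|\le2\Delta\le d$. It remains to find a rigid representation. We count dimensions, in the manner used for generic phase retrieval [16].

If a representation is not rigid, it has a nonscalar solution $E$. Subtracting a scalar, we may assume that $r=\operatorname{rank}E$ is the least rank among the matrices $E-\lambda I$. Thus $1\le r\le d-1$. For such an $E$, let
$$Z_E=\{(x,y)\in\mathbb C^{2d|V|}:\ x_ay_b=x_aEy_b=0\text{ for all }(a,b)\in\Gamma\}.$$
We claim that

$$\operatorname{codim}Z_E\ge|\Gamma|+2dr-r^2.\tag{A1}$$

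Matrices of rank $r$, up to scale, form a variety of dimension $2dr-r^2-1$. So (A1) implies that the union of all the $Z_E$ has codimension greater than $|\Gamma|$. The representations have codimension $|\Gamma|$, so one of them is rigid.

For fixed $y$, the number of independent linear conditions on $x$ is $\sum_a\rho_a$, where
$$\rho_a=\dim\operatorname{span}\{y_b,Ey_b:b\in\Gamma(a)\}.$$
Order the vertices and reveal the $y_b$ one at a time. In each case below we define *losses* at $b$, determined by the vectors revealed so far. We show that a given list of losses at $b$ confines $y_b$ to a set whose codimension is at least their sum. There are finitely many possible tables of losses. By the fibre dimension theorem, the tuples $y$ with a given table then have codimension at least the total loss.

*Case 1: $r\ge3\Delta-2$.* For an arc $(a,b)$, let $U$ be the span of the $y_c$ and $Ey_c$ with $c\in\Gamma(a)$ and $c<b$. Then $\dim U\le2\Delta-2$. The loss of the arc is two minus the increase in dimension when $y_b,Ey_b$ are added to $U$. So $\sum_a\rho_a$ equals $2|\Gamma|$ minus the total loss.

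If some arc into $b$ has loss two, then $y_b\in U$. This has codimension at least $d-2\Delta+2\ge2\Delta$, which covers all losses at $b$.

Otherwise the losses at $b$ sum to at most $\Delta$. A positive loss requires $y_b\in U$, or $(E-\lambda I)y_b\in U$ for some $\lambda$. Each eigenvalue $\lambda$ allows a subspace of dimension at most $d-r+2\Delta-2$. The other values together allow a set of dimension at most $2\Delta-1$, which is no larger. So the codimension is at least $r-2\Delta+2\ge\Delta$.

Hence $\operatorname{codim}Z_E\ge2|\Gamma|$. This gives (A1), because $|\Gamma|\ge d^2-1\ge2dr-r^2$.

*Case 2: $r\le3\Delta-3$.* Here $\Delta\ge2$, so $d\ge4\Delta$. By König's edge-colouring theorem, $\Gamma$ splits into $\Delta$ patterns with in-degrees and out-degrees at most one. Put $\delta=\min\{\Delta,\lceil r/2\rceil\}$, and let $\Gamma_1$ be the union of the $\delta$ largest of them. Then $|\Gamma_1|\ge2dr-r^2$. This is clear if $\delta=\Delta$, and otherwise
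$$|\Gamma_1|\ge\frac{(d^2-1)r}{2\Delta}\ge\frac{2r(d^2-1)}d\ge r(2d-1).$$

Writing $R$ for the range of $E$, we have
$$\rho_a\ge\dim\operatorname{span}\{y_b\bmod R:b\in\Gamma(a)\}+\dim\operatorname{span}\{Ey_b:b\in\Gamma_1(a)\}.$$
Count one loss whenever a new vector fails to enlarge one of these two spans. Then $\sum_a\rho_a$ is at least $|\Gamma|+|\Gamma_1|$ minus the total loss.

A failure in the first span confines $y_b$ to codimension at least $d-r-\Delta+1\ge2\Delta$, which covers all losses at $b$. If there is no such failure, the losses at $b$ sum to at most $\delta$, and a failure in the second span has codimension at least $r-\delta+1\ge\delta$. Hence $\operatorname{codim}Z_E\ge|\Gamma|+|\Gamma_1|$, which gives (A1). ∎

### B. Proof of Theorem 4

Throughout, $N$ is large, and all $O$ and $o$ terms are uniform over the systems considered. Since $N\ge d+3$, the surplus $\sigma=\binom N2-F$ satisfies $0\le\sigma<N$.

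Label the vertices $1,\dots,N$. The edge $\{u,v\}$ with $u<v$ lies in *row* $v$, *column* $u$ and *diagonal* $v-u$. Write $K_m$ for the complete graph on $\{1,\dots,m\}$, and let
$$M=\{\{2t+1,2t+2\}:1\le t\le d/2\}.$$
Call a party $i<n$ *small* if $d_i\le10^{-5}N$, and *large* otherwise. The number $k$ of large parties is $O(1)$. Let $D$ be the sum of $f(d_i)$ over the small parties.

**Fact 1.** A graph consisting of $M$ and, for each $u<d$, exactly $d-u$ edges $\{u,v\}$ with $v\ge u+4$ is $d$-good. It has $f(d)$ edges.

To see this, apply Lemma 3 with $S=\{u\}$ for $u=d-1,\dots,1$. Use the arc $(2t+1,2t+2)$ for $u=2t$ and its reverse for $u=2t-1$. If $2t=d$, use both arcs for $u=d-1$. The ends of these arcs lie between $u+1$ and $u+3$, so they avoid $S\cup T$. Earlier steps involve only vertices above $u$, so $u$ is isolated when it is used.

**Fact 2.** Take some diagonals, or initial parts of diagonals, each with at least $N/100$ edges. Remove $M$ and $o(N)$ further edges from each. The remaining edges can be listed, diagonal by diagonal, as a $\mu$-spread list with $\mu=\lfloor N/1500\rfloor$. For a small party, every segment with between $f(d_i)$ and $2f(d_i)$ edges is $d_i$-good.

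Indeed, $M$ contains at most every second edge of the first diagonal. What remains of each diagonal is a union of paths, so it splits into two nearly equal matchings, each with at least $N/500$ edges. Lemma 5 now applies, because $2f(d_i)\le d_i^2\le\mu d_i/7$.

Suppose first that $k=0$. Give party $n$ the matching $M$ and all diagonals beyond $N-d$. This graph is good by Fact 1. The remaining $D+\sigma$ edges include the first three diagonals apart from $M$, so $D+\sigma\ge2N$ and $\sigma\le D$. Fact 2 divides them among the small parties.

From now on let $k\ge1$, and set
$$h=\lceil N^{0.9}\rceil,\qquad \ell=\lceil N^{0.6}\rceil,\qquad L=\{1,\dots,\ell\}.$$
Let $\alpha\ge0$ be the largest integer such that the first $\alpha$ diagonals contain at most $D$ edges. Call an edge *free* if it lies outside these diagonals and outside $M$. In each row $v$ considered below, the free edges occupy the columns $1,\dots,w$, where $w\in\{v-\alpha-1,v-\alpha-2\}$.

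**Step 1. How many edges each party receives in each row.**

A large party $i$ has *tasks* of sizes $d_i-1,d_i-2,\dots,h$. Party $n$ has *rounds* of sizes $d-1,d-2,\dots,1$. They are completed in these orders, and a task or round of size $q$ needs $q$ edges.

At any moment, let $j_i$ be the size of the first incomplete task of party $i$, with $j_i=h-1$ if that party has finished. Let $j$ be the size of the first incomplete round, and let $b=\max_ij_i$. A large party with a partly filled task is the *carrier*. Among the other unfinished large parties, choose one with the greatest $j_i$ as the *leader*.

Process the rows $v=N,N-1,\dots$ until all large parties have finished. In each row, serve the leader, then the carrier, then the other unfinished large parties, skipping any role that is vacant. Each receives the number of edges that its current task still needs, until the $w$ free edges run out. Party $n$ receives the remaining $\theta\ge0$ edges. This rule leaves at most one carrier, and different tasks of one party use different rows.

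The free edges not yet allotted number $w^2/2+O(N)$, where $w$ refers to the highest unprocessed row. Initially their number is $F-D+O(N)$. Subtracting the edges already allotted gives

$$w^2=j^2+\sum_{i\text{ large}}j_i^2+O(N).\tag{B1}$$

We prove by induction that, before each row and at the end,

$$j\ge b,\qquad j\ge N/100,\tag{B2}$$

and that in every row with $\theta>0$,

$$\theta\le j-b/4.\tag{B3}$$

Initially $j=d-1$, so (B2) holds. Whenever (B2) holds, (B1) and $j_i\ge h-1$ imply

$$w-j\ge\frac{h^2}{3N},\qquad b\le0.71w.\tag{B4}$$

Thus a leader always completes its task. A carrier either completes its task or receives at least $0.29w$ edges. So every task occupies at most four rows.

Consider a row with $\theta>0$. We first show that it has a leader whose task has size $a\ge b-3$. This is clear if there is no carrier. Otherwise the carrier's task, of size $c$, began at most three rows earlier, in a row that the large parties used up. The leader of that row had a task of size at least $c$. That size was also at least $0.29w/k$, with $w$ taken in that row, and so was much larger than $h$. This party has completed at most three tasks since that row began. So it is unfinished, and it is not the carrier. Hence $a\ge c-3$, and $b=\max\{a,c\}\le a+3$.

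Let $t$ be the sum of $j_i$ over the unfinished large parties other than the carrier. They all complete a whole task in this row, so $\theta\le w-t$. By (B1),
$$w^2\le j^2+2b^2+(t-a)^2+O(h^2).$$
For $0\le b\le j$, convexity gives $\sqrt{j^2+2b^2}\le j+(\sqrt3-1)b$. Therefore
$$\theta\le\sqrt{j^2+2b^2}-a+O(h^2/N)\le j-(2-\sqrt3)b+O(h^2/N).$$
Since $b\ge h$, $h^2/N=o(h)$ and $2-\sqrt3>1/4$, this proves (B3).

In such a row $b$ falls by one, and by (B3) $j$ falls by at most one. In other rows $j$ is unchanged. So $j\ge b$ persists.

For the second inequality in (B2), count an edge in a round of size $q$ as $1/q$ of a round. A row with $\theta>0$ advances party $n$ by at most $\theta/(j-1)\le1-b/(5d)$ rounds. These rows have distinct values of $b$, so the total advance is at most
$$\sum_{b=1}^{d-1}\Big(1-\frac b{5d}\Big)=\frac9{10}(d-1).$$
Hence $j\ge(d-1)/10\ge N/100$, using $N\le7d+3$. This completes the induction.

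**Step 2. The edges of party $n$.**

Write the round of size $q$ as the list of columns $u=1,\dots,q$, ordered by the fractional part of $u\sqrt2$. Concatenate these lists. In each processed row, party $n$ takes the edges in the next $\theta$ listed columns.

A column of round $j$ recurs in round $j-1$ no sooner than $j-1$ places later. So (B3) shows that the columns taken in one row are distinct. By (B4), these edges are free and lie on diagonals numbered at least four.

By Weyl's equidistribution theorem, any $t$ consecutive entries of a round of size $q\ge\ell$ correspond to an interval of fractional parts of length $t/q+o(1)$. They therefore include $t\ell/q+o(\ell)$ members of $L$. Since $q\le w$, party $n$ takes at least $\theta\ell/w-o(\ell)$ columns of $L$ in each processed row.

When Step 1 stops, let $m$ be the highest unprocessed row, and put $g=m-j$. By (B4), $g>\alpha+\ell$. For each unused entry $u$ of a round of size $q$, give party $n$ the edge $\{u,u+m-q\}$. These edges fill all diagonals of $K_m$ beyond $g$, and some or all of diagonal $g$. Finally, give party $n$ the matching $M$.

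Column $u$ occurs in exactly $d-u$ rounds, so $G_n$ is $d$-good by Fact 1.

**Step 3. The edges of the tasks.**

We assign the remaining free edges of the processed rows, in the numbers fixed in Step 1, so that every task has two properties:

1. Its columns are distinct, and none is the index of one of its rows.
2. At most $3\ell/4$ of its columns lie in $L$.

First decide how many columns come from $L$. In a given row, $w-\theta$ columns remain, of which $\ell'\le(w-\theta)\ell/w+o(\ell)$ lie in $L$. A task with $p$ edges in this row receives $p\ell'/(w-\theta)$ columns from $L$, rounded up or down so that the total is $\ell'$. This number is at most $p$, and at most $p\ell/w+o(\ell)$. Summing over at most four rows and using (B4) gives at most $0.71\ell+o(\ell)$. So property 2 holds.

Now choose the columns, taking the rows in increasing order. In a given row, at most one task also has edges in lower rows. If there is such a task, then $\theta=0$, so all $w$ columns are available. Serve this task first, avoiding its previous columns and the indices of its lower rows. There is room in $L$ by property 2, since those indices exceed $\ell$. There is room outside $L$ because $0.71w+3\le w-\ell$.

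Divide the remaining columns among the other tasks in the prescribed numbers. For those tasks this is the lowest row, so the chosen columns are smaller than all their rows. This gives property 1.

Each task misses at least $\ell/4$ vertices of $L$. There are $O(N)$ tasks, and $\ell^2/N\to\infty$. So we can greedily choose for each task its own *marked edge*, not in $M$, whose ends lie in $L$ and are not columns of that task. These edges are still unassigned, because they lie in $K_m$ on diagonals below $g$. Give each marked edge to the party that owns the task.

**Step 4. The remaining edges.**

The unassigned edges are those of the first $\alpha$ diagonals of $K_N$ and of diagonals $\alpha+1,\dots,g-1$ of $K_m$, apart from $M$ and the marked edges, together with the unused part of diagonal $g$ of $K_m$. Each of the first $g-1$ of these diagonals has more than $j\ge N/100$ edges, at most $\ell$ of which are marked. List them in increasing order by Fact 2, and append the unused part of diagonal $g$.

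To reach $f(d_i)$ edges, a large party still needs
$$r_i=f(d_i)-\sum_{q=h}^{d_i-1}(q+1)=\frac{h^2}2+O(N)$$
edges. The list has exactly $D+\sum_ir_i+\sigma$ edges. Cut it into segments, first of lengths $f(d_i)$ for the small parties, then of lengths $r_i$ for the large parties. Add the final $\sigma$ edges to the last segment.

Fewer than $N$ edges were appended, so they all fall in the last segment. The graphs of the small parties are therefore good by Fact 2. By the choice of $\alpha$, they use up the first $\alpha$ diagonals in the list. So the segments of the large parties lie in $K_m$.

Fix a large party $i$. Let $\Gamma$ contain both arcs of every edge in its segment, and one arc of each of its marked edges. The degrees of $\Gamma$ are $O(h^2/N+\ell)=o(h)$, and
$$|\Gamma|\ge2r_i+d_i-h=2f(d_i)-\sum_{q=h}^{d_i-1}(2q+1)\ge h^2-1.$$
By Lemma 4, $\Gamma$ is $h$-good.

Now add the tasks of sizes $q=h,\dots,d_i-1$ in this order. For each, apply Lemma 3 with $S$ its set of rows, $T$ its set of columns, and $A$ the unused arc of its marked edge. The vertices of $S$ exceed $m$ and all rows of the party's smaller tasks, so they are isolated at that stage. The other hypotheses hold by Step 3. Hence $G_i$ is $d_i$-good.

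Every edge of $K_N$ has been assigned exactly once, and Lemma 2 completes the proof. ∎

## References

1. C. H. Bennett *et al.*, Quantum nonlocality without entanglement, Phys. Rev. A **59**, 1070 (1999).
2. J. Walgate, L. Hardy, Nonlocality, asymmetry, and distinguishing bipartite states, Phys. Rev. Lett. **89**, 147901 (2002).
3. M.-S. Li, Y.-L. Wang, Bounds on the smallest sets of quantum states with special quantum nonlocality, Quantum **7**, 1101 (2023).
4. Y.-L. Wang, M.-S. Li, Z.-J. Zheng, S.-M. Fei, The local indistinguishability of multipartite product states, Quantum Inf. Process. **16**, 5 (2017).
5. S. Halder, Several nonlocal sets of multipartite pure orthogonal product states, Phys. Rev. A **98**, 022303 (2018).
6. D.-H. Jiang, G.-B. Xu, Nonlocal sets of orthogonal product states in an arbitrary multipartite quantum system, Phys. Rev. A **102**, 032211 (2020).
7. H.-J. Zuo, J.-H. Liu, X.-F. Zhen, S.-M. Fei, Nonlocal sets of orthogonal multipartite product states with less members, arXiv:2111.09770.
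8. X.-F. Zhen, S.-M. Fei, H.-J. Zuo, Nonlocality without entanglement in general multipartite quantum systems, arXiv:2212.14523.
9. H.-Q. Cao, M.-S. Li, H.-J. Zuo, Locally stable sets with minimum cardinality, arXiv:2307.08330.
10. Y.-L. Wang, W. Chen, M.-S. Li, Small set of orthogonal product states with nonlocality, arXiv:2207.04603.
11. *Locally stable sets without entanglement with minimum cardinality*, as cited by G.-B. Xu, J. Zhan, Y.-G. Yang, D.-H. Jiang in arXiv:2611.08940.
12. N. Alon, L. Lovász, Unextendible product bases, J. Combin. Theory Ser. A **95**, 169 (2001).
13. L. Lovász, M. Saks, A. Schrijver, Orthogonal representations and connectivity of graphs, Linear Algebra Appl. **114/115**, 439 (1989); correction, **313**, 101 (2000).
14. B. Alspach, The wonderful Walecki construction, Bull. Inst. Combin. Appl. **52**, 7 (2008).
15. J. Agler, J. W. Helton, S. McCullough, L. Rodman, Positive semidefinite matrices with a given sparsity pattern, Linear Algebra Appl. **107**, 101 (1988).
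16. R. Balan, P. Casazza, D. Edidin, On signal reconstruction without phase, Appl. Comput. Harmon. Anal. **20**, 345 (2006).
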